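\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{warning}[proposition]{Warning}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Unitary points of the quantum exceptional plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
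Morrison, Snyder, and Thurston showed that a trivalent ribbon category whose $4$-box space has dimension at most five satisfies, apart from some degenerate cases, skein relations depending on a point $(v,w)$ of a plane. We prove that this plane has no exotic unitary points. If the category is unitary, then $(v,w)$ is a pair of roots of unity on one of twelve curves, each coming from a representation of a simple Lie algebra. It follows that the generating object has dimension less than $248$ unless its twist is a fifth root of unity. The proof derives the Landsberg--Manivel dimension formulas for Cartan powers from the skein relations alone, and shows that off the twelve curves one of these dimensions is negative by the sixth tensor power. It uses neither a conjecture about the exceptional series nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY-PT and Kauffman skein relations make sense for almost all values of their two variables, but they are rarely positive. Following Jones' index theorem \cite{Jo}, Wenzl found the values at which they are \cite{We1,We2}. These values belong to the classical quantum groups at roots of unity.

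Morrison, Snyder, and Thurston \cite{MST} found a third two-variable system of skein relations, as a candidate quantization of Deligne's exceptional series \cite{De}. They showed that it is forced on braided categories generated by a trivalent vertex with a five-dimensional $4$-box space. This makes its parameter plane a natural place to look for new unitary modular categories. Such a category could sit at an isolated point, so no statement about generic parameters would rule it out. In this paper we show that positivity confines the parameters to the curves already occupied by quantum groups.

\subsection{The quantum exceptional plane}

Recall from \cite{MST} that a \emph{trivalent ribbon category} $\cC$ is generated as a ribbon category by a self-dual object $X$ and a vertex $X\otimes X\to X$. The spaces $\cC(n)=\Hom(X^{\otimes n},\mathbf 1)$ have dimensions $1,0,1,1$ for $n=0,1,2,3$, and the values $d$ of the circle and $b$ of the bigon are non-zero. We work over $\mathbb C$ and pass freely to the Cauchy completion. We call $\cC$ \emph{unitary} if it is a $C^*$-tensor category in which the crossing is unitary and the cup is adjoint to the cap.

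If $\dim\cC(4)\le5$, then $\cC$ satisfies the quantum exceptional Jacobi relation for some $v$, and the twist of $X$ is $v^{12}$ \cite[Theorem 1]{MST}. If moreover $v^{10}\neq1$ and $v^{12}\ne1$, there is a second parameter $w$ for which $\cC$ satisfies all the relations of the skein category $\mathsf{QExc}_{\mathbb C,v,w}$ \cite[\S1.3]{MST}. We are free to change the sign of $v$ or of $w$, to replace $w$ by $v/w$, and (by reversing the braiding) to invert both.

\begin{definition}
The \emph{Lie curves} are the twelve curves in Table~\ref{tab:curves}, together with their images under these symmetries.
\end{definition}

\begin{table}[ht]
\begin{tabular}{lrl@{\qquad\qquad}lrl}
\toprule
type & $\dim$ & $(v,w)$ & type & $\dim$ & $(v,w)$\\
\midrule
$A_1$ & $3$ & $(t,t^{-3})$ & $E_7$ & $133$ & $(t^3,t^{-1})$\\
$A_2$ & $8$ & $(t,t^{-2})$ & $E_8$ & $248$ & $(t^5,t^{-1})$\\
$G_2$ & $14$ & $(t^2,t^{-3})$ & $A_1$ & $5$ & $(it,t^{-4})$\\
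$D_4$ & $28$ & $(t,t^{-1})$ & $C_3$ & $14$ & $(it,t^{-1})$\\
$F_4$ & $52$ & $(t^3,t^{-2})$ & $F_4$ & $26$ & $(it^2,t^{-1})$\\
$E_6$ & $78$ & $(t^2,t^{-1})$ & $G_2$ & $7$ & $(e^{2\pi i/3}t,t^{-1})$\\
\bottomrule
\end{tabular}
\medskip
\caption{The Lie curves, from \cite[\S\S6.6--6.7]{MST}. Along each one the relations hold for the quantization of a representation of the given type and dimension. Here $t$ is a rational power of the quantum parameter.}
\label{tab:curves}
\end{table}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\cC$ be a unitary trivalent ribbon category with $\dim\cC(4)\le5$, and with $v^{10}\ne1$ and $v^{12}\neq1$. Then $(v,w)$ lies on a Lie curve, and $v$ and $w$ are roots of unity.
\end{theorem}

No curve can be dropped. The quantum group categories at positive integer level are unitary \cite{We3,Xu}, and they supply infinitely many points on each. So the Zariski closure of the unitary points is exactly the union of the Lie curves.

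The theorem has the following consequence, which does not mention skein relations.

\begin{corollary}\label{cor:248}
Let $X$ be a simple self-dual object in a unitary braided tensor category. Suppose that $X$ occurs exactly once in $X\otimes X$, that $\dim\End(X\otimes X)\le5$, and that the twist $\theta$ of $X$ satisfies $\theta^5\ne1$. Then $\theta$ is a root of unity, $\dim X$ is a cyclotomic integer, and
\[\dim X<248.\]
\end{corollary}

The bound is approached by $E_8$ at large level. When $\theta^5=1$ there is no bound at all; see \S\ref{sec:excluded}.

\begin{warning}
Theorem~\ref{thm:main} classifies parameters. We do not prove that $\cC$ is equivalent to the quantum group category with the same parameters; uniqueness of that kind is what the quantum sufficiency conjecture of \cite{MST} would provide. Nor do we list which roots of unity on each curve occur, or treat non-unitary categories.
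\end{warning}

\subsection{Laurent polynomial conventions and Cartan powers}

Put $q=w$ and write $q^u$ for $v^{-1}$. The formal symbol $u$ plays the role of $-1/\lambda$ in \cite{MST}, and for an adjoint representation it is one sixth of the dual Coxeter number. For $a=mu+j$ set
\[[a]=q^a-q^{-a},\qquad \{a\}=q^a+q^{-a},\qquad \Psi=\{2u\}-1=\{3u\}/\{u\}.\]
The short identities below follow by expanding with $[a][a']=\{a+a'\}-\{a-a'\}$ and $[a]\{a'\}=[a+a']+[a-a']$. The symmetry $w\leftrightarrow v/w$ sends $[mu+j]$ to $[(m-j)u-j]$. We call it the \emph{mirror}.

Let $Y\subset X\otimes X$ be the summand, other than $\mathbf 1$ and $X$, on which the crossing acts by $w^2$. The \emph{Cartan power} $Y_n$ is the largest subobject of $X^{\otimes n}$ in which each adjacent pair of strands lies in $Y$. In particular $Y_0=\mathbf 1$ and $Y_1=X$. Define
\begin{align*}
m_{Y^+}(n)&=\frac{[6u+2n+1][4u+n][5u+n-1][6u+n-1]}{[6u+2n-1][n+1][u+n+1][2u+n]},\\
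m_{\Lambda^+}(n)&=V\,\frac{[n][4u+n][5u+n-1][6u+n]\{3u+n\}}{[n+1][2u+n+1][4u+n-1][6u+2n-1]},\\
m_{A}(n)&=G\,\frac{[n][u+n][5u+n-1][6u+n-1]}{[u+n+1][2u+n+1][4u+n-2][5u+n-2]},
\end{align*}
where
\[V=\frac{[3u-1]\{2u-1\}\{u\}}{[1]},\qquad G=\frac{[3u-1][4u-1](\{2u-2\}+1)}{[1][u+1]}.\]
Roots of unity are our main interest, so we must keep track of vanishing factors. Call $k\ge1$ \emph{regular} if none of the following vanishes:
\begin{gather}
[4u+k],\quad [5u+k-1],\quad [6u+k],\quad [6u+2k+1],\quad \{3u+k\},\label{eq:num}\\
[k+1],\quad [u+k+1],\quad [2u+k+1],\quad [3u-1].\label{eq:den}
\end{gather}
Put $\Delta_{Y^+}=[n+1][u+n+1]$, $\Delta_{\Lambda^+}=[n+1][2u+n+1]$, and $\Delta_A=[u+n+1][2u+n+1]$.

\begin{theorem}\label{thm:dims}
Let $\cC$ be as in Theorem~\ref{thm:main}, with $[2][u+2][2u+2]\ne0$. Let $n\geq 1$, and suppose that $1,\dots,n-1$ are regular. Then $Y_n\neq0$, and $Y_n\otimes X$ has subobjects $Y^+=Y_{n+1}$, $\Lambda^+$, and $A$ such that
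\[\Delta_W\,\frac{\dim W}{\dim Y_n}=\Delta_W\,m_W(n).\]
On the right, $\Delta_W$ is cancelled before evaluating at $(v,w)$. For $W=Y^+$ we also assume that $\{3u+n\}\neq0$.
\end{theorem}

The remaining denominators are non-zero by regularity, or cancel when $n=1$. We prove Theorem~\ref{thm:dims} in \S\S\ref{sec:cartan}--\ref{sec:calc}. In \S\ref{sec:pos} we show that off the Lie curves these dimensions cannot all be positive, and in \S\ref{sec:special} we treat the curves themselves.

\subsection{Other work}

For the exceptional Lie algebras, the classical limits of the formulas in Theorem~\ref{thm:dims} are due to Landsberg and Manivel \cite{LM}, who obtained them from Weyl's formula. Quantum versions appear in work of Mkrtchyan \cite{Mk} and in Westbury's tables of the first five tensor powers \cite{Ws1}. What is new here is that they hold in a category which is not known to come from a Lie algebra. For $n=1$ this is due to Tuba and Wenzl \cite{TW}, and for $n=2$ the formulas were found from the relations by a computer calculation in \cite[\S5]{MST}.

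Our strategy of building projections inductively until a trace becomes negative is that of Jones and Wenzl. Finding dimensions from the traces of powers of a ladder operator is a standard device in Cvitanovi\'c's book \cite{Cv}, which also restricts the classical parameter using the positivity and integrality of dimensions. Braided trivalent categories with $\dim\cC(4)\le4$ are studied in \cite{Ku,MPS}. Thurston showed by computer that the symmetric $F4$ family has only finitely many points, and Westbury has since certified this \cite{Ws2}. That family lives at $v=\pm i$, which we exclude.

\section{Background}

\begin{convention}
From now on $\cC$ satisfies the hypotheses of Theorem~\ref{thm:main}.
\end{convention}

\subsection{The $4$-box space}\label{sec:box}

In $\End(X\otimes X)$ let $\sigma$ be the crossing used in \cite{MST}, let $E$ be the cup-cap, and let $I$ and $H$ be the trivalent trees shaped like these letters. Put $D=\sigma-\sigma^{-1}$. We use the following facts from \cite[\S\S1.3, 3.3, 6.4]{MST}.

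\begin{itemize}
\item We have $v^8\ne1$ and $[1][u+1]\neq0$. After normalizing the vertex,
\begin{gather}
d=\frac{\{2u\}[5u-1][6u+1]}{[1][u+1]},\qquad b=\frac{\{2u-1\}\{3u+1\}[3u]}{[u]},\notag\\
H=I+[1][u+1](1-E)-\frac{\Psi}{[u]}D.\label{eq:cross}
\end{gather}
\item The elements $1,E,I,\sigma,\sigma^{-1}$ span $\End(X\otimes X)$. Off the Lie curves they are linearly independent.
\item The crossing acts on the summands $\mathbf 1$ and $X$ by $q^{-12u}$ and $-q^{-6u}$. On their complement it satisfies $(\sigma-q^2)(\sigma+1)(\sigma-q^{-2u-2})=0$.
\end{itemize}

In particular $[ku]\neq0$ for $1\le k\le6$, and the factors of $d$ and $b$ are non-zero. Since $\sigma$ is unitary, it is diagonalizable and $|v|=1$. Off the Lie curves the cubic is therefore a minimal polynomial with distinct roots, which means that
\begin{equation}\label{eq:distinct}
[2][u+2][2u+2]\neq0.
\end{equation}
On or off the curves, it follows that $|w|=1$.

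We assume \eqref{eq:distinct} until the end of \S\ref{sec:pos}. Then $X\otimes X=\mathbf 1\oplus X\oplus Y\oplus\Lambda\oplus Q$, where $Y,\Lambda,Q$ are simple or zero and $\sigma$ acts on them by $q^2,-1,q^{-2u-2}$. Write $P^W$ for the projection onto $W$. By \eqref{eq:cross}, $H$ acts on these three summands by the distinct non-zero scalars
\[H_Y=-[1]\{2u-1\}/[u],\qquad H_\Lambda=[1][u+1],\qquad H_Q=[u+1]\{3u+1\}/[u].\]
It acts on $\mathbf 1$ by $b$, and on $X$ by $H_X=b+H_\Lambda-\Psi[6u]/[u]$.

Let $\mu\colon X\otimes X\to X$ be the vertex, scaled so that $\mu\mu^*=1$. A subscript $i$ places a morphism so that it starts at the $i$th strand. Then
\begin{equation}\label{eq:basic}
I=b\mu^*\mu,\qquad H=b\mu_1\mu_2^*=b\mu_2\mu_1^*,\qquad \sigma_1^{\pm1}\mu_2^*=\sigma_2^{\mp1}\mu_1^*\sigma^{\pm1}.
\end{equation}
The letters $F,F'$ always range over $\End(X\otimes X)$, and we put
\[\rho=H_Y/b=-[1]/([3u]\{3u+1\}).\]

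\subsection{Equations for the Lie curves}

\begin{lemma}\label{lem:curves}
If $[mu+j]$ or its mirror vanishes for some $m\in\{4,5,6\}$ and $0<j<m$, then $(v,w)$ lies on a Lie curve.
\end{lemma}

\begin{proof}
The equation is $w^j=\pm v^m$. Compare its components with the mirrors of the curves in Table~\ref{tab:curves}. For $m=4$ and $j=1,2,3$ we get $A_1$; then $D_4$ and $C_3$; then $E_7$. For $m=5$ we get the $5$-dimensional representation of $A_1$; then $G_2$; then $F_4$. For $m=6$ and $j=2,3,4,5$ we get $A_2$; then $D_4$ and the $7$-dimensional representation of $G_2$; then $E_6$ and the $26$-dimensional representation of $F_4$; then $E_8$. The components $[6u+1]=0$ and $\{3u+1\}=0$ cannot occur, since $bd\neq 0$.

This leaves $(m,j)=(5,4)$, the curve of the non-reductive algebra $E_{7\frac12}$. That case follows from Theorem~\ref{thm:main}, and \emph{we never use it}.
\end{proof}

\subsection{Small unitary representations}

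Consider an irreducible unitary representation of the braid group $B_3$ in which $\sigma_1$ satisfies the cubic above. Then $\sigma_1$ has simple spectrum, and this spectrum determines the representation \cite{BM,TW}. We name the representation by a subset of $\{Y,\Lambda,Q\}$. In the Hecke representation $\{Y,\Lambda\}$ we have $P_2^\Lambda P_1^\Lambda P_2^\Lambda=\{1\}^{-2}P_2^\Lambda$.

\begin{lemma}\label{lem:B3}
In $\{Y,\Lambda,Q\}$ we have $P_1^WP_2^Q\neq0$ for $W=Y,\Lambda,Q$.
\end{lemma}

\begin{proof}
The half twist $\sigma_1\sigma_2\sigma_1$ conjugates $\sigma_1$ to $\sigma_2$, and it is a multiple of a reflection $S$. We need $S_{WQ}\ne0$ in an orthonormal eigenbasis of $\sigma_1$. Off the diagonal this follows from irreducibility.

The element $\sigma_1\sigma_2$ has scalar cube. A repeated eigenvalue would give it an eigenvector in common with $S$, so it has trace zero. Hence $S\sigma_1^{-1}$ has trace zero. The diagonal entries of $S$ are real and not all zero, so $S_{QQ}=0$ would force $q^2$ to be real. This contradicts $[2]\neq0$.
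\end{proof}

\begin{lemma}\label{lem:three}
Let $K=\operatorname{diag}(k_1,k_2,k_3)$ and $\sigma$ be unitary $3\times3$ matrices, with $\sigma$ not diagonal and with eigenvalues $q^2,-1,\nu$. Suppose that $(\sigma K)^2=k_1k_3$, that $k_2=q^{-2n}k_1$, and that $[n]\ne0$. Then
\begin{equation}\label{eq:D11}
(\sigma-\sigma^{-1})_{11}=\frac{[1]}{[n]}(\nu-1)(q^{1-n}+\nu^{-1}q^{n-1}).
\end{equation}
If $\nu=q^{-2u-2}$, then also
\begin{equation}\label{eq:ineq}
\frac{[1][u+1]\{u\}}{[n][2u+n]}>0,\qquad\text{and}\qquad \frac{[1][u+1]}{[n][u+n]}\le1\ \text{ if }\{u+n\}\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Taking determinants shows that $R=q^2\nu k_2$ satisfies $R^2=k_1k_3$. So $S=\sigma K/R$ is a non-scalar unitary involution of determinant $-1$. Its diagonal entries $r_i\in[-1,1]$ therefore have sum $1$. The numbers $\kappa_i=R/k_i$ are $\kappa_1=\kappa_3^{-1}=\nu q^{2-2n}$ and $\kappa_2=\nu q^2$, and
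\[\textstyle\sum_i r_i\kappa_i^{\pm1}=q^{\pm2}-1+\nu^{\pm1}.\]
Eliminating two unknowns from these three linear equations gives
\[r_1(\kappa_1-\kappa_3)(1-q^{2n})=(1+\kappa_3)(q^2-1)(1-\nu),\]
which is \eqref{eq:D11}. For $\nu=q^{-2u-2}$ it says that $r_1[n][2u+2n]=[1][u+1]\{u+n\}$. Similarly $(1-r_2)[n][2u+n]=[1][u+1]\{u\}$, which is non-zero. Now use $r_i\le1$.
\end{proof}

\section{Cartan powers}\label{sec:cartan}

We do not know that $Y_n$ is simple, since we cannot evaluate arbitrary diagrams. We therefore work only with explicit morphisms. Spaces of morphisms carry the inner product $\tr(f^*g)$.

\subsection{Three strands}

\begin{lemma}\label{lem:select}
We have $P_1^Q\mu_2^*P^Y=0$ and $P_2^Q\mu_1^*P^Y=0$.
\end{lemma}

\begin{proof}
Let $j=\mu_2^*P^Y$, and write $j^*F_1j=\langle F\rangle P^Y$. Then $\langle E\rangle=0$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:moments1}
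\langle1\rangle=1,\qquad\langle P^X\rangle=\rho^2,\qquad\langle\sigma^{\pm1}\rangle=-q^{\pm(6u+2)}\rho.
\end{equation}
The element $N=q^{-1}\sigma-[1]-q\sigma^{-1}$ vanishes on $Y$ and $\Lambda$, and has a non-zero value $N_Q$ on $Q$. On $X$ it equals $[6u+1]-[1]=-[1]/\rho$. Hence
\[N_Q\langle P^Q\rangle=\langle N\rangle+[1]\rho=-[6u+1]\rho-[1]+[1]\rho=0,\]
and $P_1^Qj=0$ by positivity. The second statement is symmetric.
\end{proof}

Let $\cB\subset\Hom(X^{\otimes2},X^{\otimes3})$ be spanned by the morphisms $F_1\mu_2^*F'$ and by $\Hom(X,X^{\otimes3})\,\mu$. By duality, $\Hom(X,X^{\otimes3})$ consists of the morphisms $F_1\mathrm{cup}_2$.

\begin{lemma}\label{lem:strands}\
\begin{enumerate}
\item The space $\cB$ contains $\mu_1^*$ and is stable under every $F_1$ and $F_2$. Moreover $\Span\{F_1\mu_2^*P^Y\}=\Span\{F_2\mu_1^*P^Y\}$.
\item Let $\xi$ be a morphism into $Y\otimes X$ with $E_2\xi=I_2\xi=0$. The representation of $B_3$ generated by $\xi$ is killed by $E_1,E_2,I_1,I_2$. It is a sum of copies of $\{Y\}$, $\{Y,\Lambda\}$, and $\{Y,\Lambda,Q\}$.
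\end{enumerate}
Both parts remain true with extra strands on the left.
\end{lemma}

\begin{proof}
For $F=\sigma^{\pm1}$ and $F=I$, equation \eqref{eq:basic} rewrites $F_1\mu_2^*$ in the form $F_2'\mu_1^*F''$. For $F=E$ it factors through $\mu$. For $F=1$ use $\mu_2^*H=I_2\mu_1^*$, and the fact that $H$ is invertible away from the summand $X$. The same holds with left and right exchanged, and (1) follows.

In (2), the image of $\xi$ is orthogonal to the images of all elements of $\cB$. By (1), the orthogonal complement of these images is stable under $B_3$ and is killed by the $E_i$ and $I_i$. So the cubic holds there, and each constituent generated by $\xi$ involves $Y$. Finally $P_1^QH_2P_1^Y=0$, because this diagram contains the one in Lemma~\ref{lem:select}. As $H_Y\ne H_Q$, this excludes $\{Y,Q\}$.
\end{proof}

\subsection{Six channels}

Let $p_n$ be the projection onto $Y_n$, acting on the first $n$ strands. On $Y_n\otimes X$ we have the operators $F^{(n)}=p_nF_np_n$ and the double braiding $K_n=\sigma_n\cdots\sigma_1^2\cdots\sigma_n$. We also have the vertex $L_n=p_n\mu_np_n\colon Y_n\otimes X\to Y_n$. Put
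\[c_n=-\rho\,\frac{[6u+n-1]\{3u+n\}}{[n]\{3u+n-1\}}.\]

\begin{proposition}\label{prop:channels}
Suppose that $1,\dots,n-1$ are regular. Then $Y_n\otimes X$ is an orthogonal sum of three \emph{new channels} $Y^+=Y_{n+1}$, $\Lambda^+$, $A$ and three \emph{old channels} $Z$, $\Lambda^-$, $Y^-$. On a channel $W$, each $F^{(n)}$ acts by a scalar $F(W)$. The following hold, where statements about scalars on a zero channel are to be ignored.
\begin{enumerate}
\item $E(W)\neq0$ exactly for $W=Y^-$. Also $I(W)=0$ on the new channels, $I(\Lambda^-)\ne0$, and $I(Z)=bc_n$.
\item $L_nL_n^*=c_n$, and $Z$ is the image of $L_n^*$. We have $Y^-\cong Y_{n-1}$, and $\Lambda^-$ is isomorphic to the channel $\Lambda^+$ of $Y_{n-1}\otimes X$ (zero if $n=1$).
\item $P^Q(\Lambda^+)=0$ and $P^\Lambda(\Lambda^+)=[n+1]/(\{1\}[n])>0$. On $\Lambda^+$ we have $K_n=q^{2n-2}$.
\item $P^Q(A)\ne0$, and $K_n$ is scalar on $A$. If $A\neq0$ and $n\ge2$, then \eqref{eq:ineq} holds.
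\item We have
\[D(\Lambda^+)=\frac{[1][n-1]}{[n]},\quad D(A)=-\frac{[1][u+1]\{u+n\}}{[n]},\quad D(Z)=\frac{[1]\{3u\}[3u+n-1]}{[n]}.\]
\end{enumerate}
\end{proposition}

We prove this together with Theorem~\ref{thm:dims}, by induction on $n$. Here we deduce the proposition for $n$ from both statements for $n-1$. In \S\ref{sec:calc} we deduce the theorem for $n$ from the proposition for $n$.

\begin{proof}
For $n=1$ the channels are $Y,\Lambda,Q,X,0,\mathbf 1$. Let $n\geq2$. Theorem~\ref{thm:dims} for $n-1$ shows that $Y_n\ne0$.

Write $P_U$ for the projections onto the channels of $Y_{n-1}\otimes X$, and $\cA$ for their span. Then
\begin{equation}\label{eq:span}
\cA=\Span\{F^{(n-1)},\ L_{n-1}^*L_{n-1}\}.
\end{equation}
Indeed $c_{n-1}\neq 0$, so the last operator gives $P_Z$. Then $F=E,I,P^Q,P^\Lambda,1$ give the other five projections in turn. In particular \eqref{eq:span} applies to $p_n=P_{Y^+}$.

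\smallskip
\emph{Step 1: weights.} Consider the isometry $j=\mu_n^*p_n\colon Y_n\to Y_{n-1}\otimes X\otimes X$. We have $j^*F_{n-1}j=\langle F\rangle$, as in \eqref{eq:moments1}, and $L_{n-1}j=\rho\,p_n$. By \eqref{eq:span}, each $j^*P_Uj$ is a scalar $\omega_U\ge0$. Moreover
\[\textstyle\sum_U\omega_UF(U)=\langle F\rangle,\qquad \omega_Z=\rho^2/c_{n-1}.\]
Taking $F=E,I,P^Q$ in turn gives $\omega_{Y^-}=\omega_{\Lambda^-}=\omega_A=0$. Now take $F=1$ and $F=D$, use (5), and eliminate $\omega_{\Lambda^+}$:
\[[n]\,\omega_{Y^+}+[6u+n-2]\,\omega_Z=\frac{[3u+1][n-1]}{[3u]}-[n-2]=\frac{[1][a]}{[3u]},\]
where $a=3u+n-1$. Since $[a+3u]\{a+1\}+[a-3u]\{a-1\}=[2a]\{3u+1\}$, the solution is $\omega_{Y^+}=c_n$. As $p_nj=L_n^*$, this says that $L_nL_n^*=c_n$. Finally
\begin{equation}\label{eq:omega}
\omega_{\Lambda^+}=1-\omega_{Y^+}-\omega_Z=\frac{\{3u\}[3u-1][6u+n-1][n-1]}{[3u]\{3u+1\}[6u+n-2][n]}\neq0.
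\end{equation}
To check this, note that $a\mapsto-a$ exchanges the formulas for $\omega_{Y^+}$ and $\omega_Z$, so their poles at $\{a\}=0$ cancel. Both sides vanish at $a=\pm3u$ and tend to $1+\rho\{6u\}$ as $q^a\to\infty$.

\smallskip
\emph{Step 2: old channels.} Let $J=p_n\mu_n^*\colon Y_{n-1}\otimes X\to Y_n\otimes X$. For $f\in\End(Y_{n-1}\otimes X)$ put $\Phi(f)=\mu_n(f\otimes1)\mu_n^*$. This map preserves the span of the $F^{(n-1)}$, and it sends $L_{n-1}^*L_{n-1}$ to $(H^{(n-1)}/b)^2$. So it preserves $\cA$, and $J^*J=\Phi(p_n)$ is scalar on each channel. Sliding an edge across the closed last strand gives
\[\tr(\Phi(p_n)P_U)=\tr(p_n\Phi(P_U))=\omega_U\dim Y_n.\]
Thus $J$ restricts to a multiple of an isometry on $U$, and this multiple is non-zero exactly when $\omega_U\neq0$.

Define $Z,\Lambda^-,Y^-\subset Y_n\otimes X$ to be the images under $J$ of $Y^+,\Lambda^+,Z$. Since $\Hom(X,Y\otimes X)$ is one-dimensional, the non-zero map $JL_{n-1}^*$ is a multiple of $p_n\mathrm{cup}_n$. Together with $I^{(n)}=bJJ^*$, this gives (1) and (2). It also gives $p_n\cB\,p_{n-1}\subset J\cA$, where $\cB$ acts on the last strands.

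In $F^{(n)}J=p_nF_np_n\mu_n^*$, expand the middle $p_n$ using \eqref{eq:span}. The resulting terms have the forms
\[p_nF_nF'_{n-1}\mu_n^*p_{n-1}\qquad\text{and}\qquad p_nF_n\mu_{n-1}^*H^{(n-1)}.\]
By Lemma~\ref{lem:strands}(1) they lie in $J\cA$. So $F^{(n)}$ is scalar on each old channel.

To find $D(Z)$, suppose that $c_n\ne0$. The three non-zero vectors $P_Uj$, for $U=Y^+,\Lambda^+,Z$, span the space of all $p_{n-1}F_{n-1}j$. By Lemma~\ref{lem:strands}(1), this is also the space of all $F_np_{n-1}\mu_{n-1}^*p_n$. So $\sigma_n$ acts on it with simple spectrum, which is $q^2,-1,-q^{-6u}$ by Lemma~\ref{lem:select}. It is not diagonal in the basis $P_Uj$, since $j$ is an eigenvector.

In this basis $K_{n-1}=\operatorname{diag}(q^{4n-4},q^{2n-4},q^{-12u})$. The last entry holds because the twist is scalar on each Cartan power, so the double braiding acts by $q^{-12u}$ on the channel $Z$ at every level. For the same reason $(\sigma_nK_{n-1})^2=K_nK_{n-1}$ acts by $q^{4n-4-12u}$. Since $P_{Y^+}j=L_n^*$, Lemma~\ref{lem:three} gives $D(Z)$.

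\smallskip
\emph{Step 3: the channel $A$.} Let $\xi$ be the inclusion of the orthogonal complement $T$ of the old channels. Every $F^{(n)}$ preserves $T$, and Lemma~\ref{lem:strands}(2) applies to the last three strands of $\xi$. So $\eta=P_n^Q\xi$ is zero or generates a copy of $\{Y,\Lambda,Q\}$. In that copy $\mu_{n-1}$ acts by zero and $P_n^Q$ has rank one. Expanding $p_n$ by \eqref{eq:span} shows that $P_n^Qp_n\eta$ is a multiple of $\eta$. Hence $(P^Q)^{(n)}$ has at most one non-zero eigenvalue on $T$. Let $A$ be the corresponding eigenspace.

Suppose that $A\neq0$, and restrict $\xi$ and $\eta$ to $A$. By Lemma~\ref{lem:B3}, the vectors $F_{n-1}\eta$ span the copy of $\{Y,\Lambda,Q\}$. Applying $p_{n-1}$, we see that
\[M=\Span\{P_{Y^+}\eta,\ P_{\Lambda^+}\eta,\ P_A\eta\}\]
is stable under every $F_n$, and that $\sigma_n$ has simple spectrum on it. The vector $P_{Y^+}\eta$ is a non-zero multiple of $\xi$, so every $F^{(n)}$ is scalar on $A$. Also $P_A\eta\neq0$, since $P^Q_{n-1}\eta\ne0$.

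Since $P_Aj=0$, we have $P_AH_nP_{Y^+}=0$. If $M$ were two-dimensional, $H_n$ would be diagonal on it with distinct eigenvalues, and $\eta$ could not be an eigenvector. So $\dim M=3$. Write $K_{n-1}=\operatorname{diag}(k_1,k_2,k_3)$ on $M$.

The operator $(\sigma_nK_{n-1})^2=K_nK_{n-1}$ commutes with $\sigma_n$ and with each $P_U$. It therefore acts on $M$ by a scalar $\zeta$, and $K_n$ is scalar on $A$. No basis vector is an eigenvector of $\sigma_n$, because none is proportional or orthogonal to $\eta$. So $\sigma_nK_{n-1}$ is a multiple of a reflection whose off-diagonal entries are all non-zero.

By \eqref{eq:cross} we have $(\sigma_n^{-1})_{31}=(\sigma_n)_{31}$. On the other hand $\sigma_n^{-1}=K_{n-1}\sigma_nK_{n-1}/\zeta$. Thus $\zeta=k_1k_3$, and Lemma~\ref{lem:three} gives (4) and $D(A)$.

\smallskip
\emph{Step 4: the channel $\Lambda^+$.} On the complement of $A$ in $T$, Lemma~\ref{lem:B3} leaves only $\{Y\}$ and $\{Y,\Lambda\}$. Repeat Step 3 with $\eta=P_n^\Lambda\xi$. This shows that $(P^\Lambda)^{(n)}$ has at most one non-zero eigenvalue $\beta_n$ there, and that every $F^{(n)}$ is scalar on its eigenspace $\Lambda^+$. What remains of $T$ is $Y_{n+1}$.

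Now $M$ has basis $P_{Y^+}\eta,P_{\Lambda^+}\eta$. These have squared norms $\beta_n\|\eta\|^2$ and $(1-\beta_n)\|\eta\|^2$. Computing $\|P_{n-1}^\Lambda\eta\|^2$ gives $(1-\beta_n)\beta_{n-1}=\{1\}^{-2}$. So $\beta_n=[n+1]/(\{1\}[n])$, and $D(\Lambda^+)=(1-\beta_n)[2]$ is as stated. Finally $\sigma_nK_{n-1}$ is a non-scalar $2\times2$ matrix with scalar square. Hence $K_nK_{n-1}=-\det(\sigma_nK_{n-1})=q^2k_1k_2$, and $K_n=q^{2n-2}$ on $\Lambda^+$.
\end{proof}

\section{Calculations}\label{sec:calc}

The dimensions of the old channels are known by induction. The other three are determined by the traces of $1$, $H^{(n)}$, and $(H^{(n)})^2$.

\subsection{Eigenvalues of the ladder}

We first claim that
\begin{equation}\label{eq:trace}
\tr(H^{(n)}F^{(n)})=c_n\dim Y_n\cdot\tr(HF)/d.
\end{equation}
To see this, write $H^{(n)}=b\mu_{n+1}(L_n^*\otimes1)$. In the closed diagram, $F$ and $\mu$ and the closed last strand form a morphism $X\otimes X\to X$, say $\gamma\mu$. The trace is then $b\gamma\tr(L_nL_n^*)$, and the case $n=1$ identifies $\gamma$. For $F=1,H,E,I$, the values of $\tr(HF)/d$ are $0,\ b^2,\ b,\ bH_X$.

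\begin{lemma}\label{lem:g}
In Proposition~\ref{prop:channels}, the numbers $g_W=[u][n]\{3u+n-1\}H(W)/[1]$ are
\begin{align*}
g_{Y^+}&=-\{2u-1\}[n]\{3u+n-1\},& g_{\Lambda^+}&=g_{Y^+}+\Psi[n+1]\{3u+n-1\},\\
g_{Y^-}&=\{2u-1\}[6u+n-1]\{3u+n\},& g_{\Lambda^-}&=g_{Y^-}-\Psi[6u+n-2]\{3u+n\},
\end{align*}
\begin{align*}
g_A&=[u+1]\{3u+n\}\{3u+n-1\},\\
g_Z&=g_{Y^+}+g_{Y^-}-\Psi[3u-1]\{3u+n\}\{3u+n-1\}.
\end{align*}
\end{lemma}

\begin{proof}
For $Y^+$, $\Lambda^+$, $A$, and $Z$, substitute parts (1) and (5) of the proposition into \eqref{eq:cross}. Since $\tr E^{(n)}=\dim Y_n$, taking $F=E$ in \eqref{eq:trace} gives $H(Y^-)=bc_n$. Taking $F=I$ gives
\[c_nH(Z)+\omega_{\Lambda^+}H(\Lambda^-)+\omega_Z\,bc_n=c_nH_X.\]
Therefore
\[\omega_{\Lambda^+}H(\Lambda^-)=c_n\Bigl(b\,\omega_{\Lambda^+}-\frac{\Psi}{[u]}\bigl([6u]-D(Z)\bigr)\Bigr).\]
Now use $[6u]-D(Z)=\{3u\}[3u-1][n-1]/[n]$ and \eqref{eq:omega}.
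\end{proof}

We record two differences:
\begin{equation}\label{eq:diff}
\begin{aligned}
g_A-g_{Y^+}&=\{3u\}[u+n+1]\{3u+n-1\},\\
g_A-g_{\Lambda^+}&=\Psi[2u+n+1]\{3u+n-1\}.
\end{aligned}
\end{equation}

\subsection{Three identities}

Complete the list of functions $m_W$ by
\[m_Z=1,\qquad m_{Y^-}(n)=\frac1{m_{Y^+}(n-1)},\qquad m_{\Lambda^-}(n)=\frac{m_{\Lambda^+}(n-1)}{m_{Y^+}(n-1)}.\]
Note that $m_{Y^+}(0)=d$.

\begin{lemma}\label{lem:identities}
Let $\Sigma_k=\sum_Wm_Wg_W^k$. As rational functions of $q$, $q^u$, and $z=q^{2n}$,
\[\Sigma_0=d,\qquad\Sigma_1=0,\qquad\Sigma_2=g_{Y^+}g_{Y^-}/\rho.\]
\end{lemma}

\begin{proof}
For both $m$ and $g$, the substitution $n\mapsto1-6u-n$ exchanges $Y^+$ with $Y^-$ and $\Lambda^+$ with $\Lambda^-$, and fixes $A$ and $Z$. So it fixes $\Sigma_k$. All poles in $z\ne0,\infty$ are simple. Those at $[6u+2n-1]=0$ are fixed points of the substitution, so they cancel.

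Up to the substitution there are four other poles, each occurring in two terms:
\[
\begin{array}{c|cccc}
n&-1&-u-1&-2u-1&-2u\\\hline
W,\ W'&Y^+,\Lambda^+&Y^+,A&\Lambda^+,A&Y^+,\Lambda^-
\end{array}
\]
At each of these points, the factors of $m_{W'}/m_W$ cancel against the definitions of $V$ and $G$ and leave $-1$. Also $g_W=g_{W'}$ there. For the first three points this is clear from Lemma~\ref{lem:g} and \eqref{eq:diff}, and at the last both equal $[2u]\{2u-1\}\{u-1\}$. So these poles cancel too.

Each $m_W$ is bounded as $z\to0,\infty$. Hence $\Sigma_k$ is a polynomial of degree at most $k$ in $\{6u+2n-1\}$, as is its claimed value. It suffices to compare them at $k+1$ points.

At $n=0$ the only non-zero $m_W$ are $m_{Y^+}=d$, $m_Z=1$, and $m_{\Lambda^-}=-1$, while $g_{Y^+}=0$ and $g_Z=g_{\Lambda^-}$. So all three identities hold there.

Where $\{3u+n\}=0$, we have $g_A=g_{\Lambda^-}=g_{Y^-}=m_{\Lambda^+}=0$, while $m_{Y^+}=-1$ and $g_Z=g_{Y^+}$. So the identities for $k=1,2$ hold there. This proves the first two.

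At $n=1-5u$ the three new $m_W$ vanish. Given the first two identities, the third becomes
\[(g_Z-g_{Y^-})(g_Z-g_{\Lambda^-})=g_{Y^+}g_{Y^-}/\rho+d\,g_{Y^-}g_{\Lambda^-}.\]
After dividing by $\{2u-1\}$, the values of $g_{Y^+},g_{Y^-},g_{\Lambda^-},g_Z$ at this point are
\[\{2u\}[5u-1],\qquad\{2u-1\}[u],\qquad[u+1],\qquad\{2u-1\}[3u].\]
With these values, both sides equal $\{2u\}\{2u-1\}[u][5u-1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dims}]
Let $\delta_W=\dim W/\dim Y_n$. Then $\sum\delta_W=d$, and \eqref{eq:trace} with $F=1$ and $F=H$ shows that the $\delta_W$ satisfy all three equations of Lemma~\ref{lem:identities}. By Proposition~\ref{prop:channels}(2) and induction, $\delta_W=m_W(n)$ for $W=Y^-$ and $W=\Lambda^-$. The same holds for $W=Z$ if $c_n\neq0$, that is, if $\{3u+n\}\ne0$.

For a new channel $W$, let $f$ be the monic quadratic that vanishes at the values of $g$ on the other two new channels. Comparing $\sum\delta_Uf(g_U)$ with $\sum m_Uf(g_U)$ shows that $\delta_Wf(g_W)$ is the value of the rational function $m_Wf(g_W)$. By Lemma~\ref{lem:g} and \eqref{eq:diff}, $f(g_W)$ is $\Delta_W$ times a non-vanishing factor.

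If $\{3u+n\}=0$, then $g_Z=g_{Y^+}$. So for $W\neq Y^+$ the term for $Z$ drops out of both sums, and the conclusion is unchanged.
\end{proof}

\section{Positivity}\label{sec:pos}

In this section we assume that $(v,w)$ is not on a Lie curve, and reach a contradiction.

\begin{lemma}\label{lem:positive}
Suppose that no factor in \eqref{eq:num} vanishes for $1\le k\le n$. Then $m_{Y^+}(k)$, $m_{\Lambda^+}(k)$, and $m_A(k)$ are finite and positive for $1\le k\le n$. If $[5u+n]\neq0$, so is $m_A(n+1)$. The corresponding channels are non-zero. These hypotheses hold for $n=2$, both for $(v,w)$ and for its mirror.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curves}, $V$ and $G$ are non-zero. Proceed by induction on $k$. The right side in Theorem~\ref{thm:dims} is non-zero, so both $\Delta_W$ and $\dim W$ are non-zero. Thus $k$ is regular, and $m_W(k)$ is a ratio of positive dimensions. The same argument applies to $m_A(n+1)$. The last sentence follows from Lemma~\ref{lem:curves}.
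\end{proof}

\subsection{A triangle of parameters}

After changing signs we may write
\[w=e^{iy},\qquad v/w=e^{ix},\qquad s=x+y,\qquad |x|,|y|<\pi/2.\]
Then $[mu+j]=-2i\sin(ms-jy)$ and $\{mu+j\}=2\cos(ms-jy)$. Our formulas have equally many square brackets above and below, so from now on we read $[mu+j]$ as $\sin(ms-jy)$. The mirror exchanges $x$ and $y$. Using it and inversion, we arrange that $y\ge|x|$. None of $x$, $s$, $y-x$ is zero.

\begin{lemma}\label{lem:triangle}
Let $\tau=s/y$. Then $\frac14<\tau<1$ and $(5+\tau)y<\pi$. Moreover $V<0<G$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:channels}(3) for $n=2$ gives $1+2\cos2y>0$. So $y<\pi/3$.

Suppose that $x>0$. The mirror of the second inequality in \eqref{eq:ineq}, for $n=2$, says that $\sin y\le2\cos x\sin(y-x)$. This means $2x\le y$, and so $s<\pi/2$. The first inequality in \eqref{eq:ineq}, for $n=3$, then gives $\sin(2x-y)>0$, a contradiction. Hence $x<0$, that is, $0<s<y$.

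Next, \eqref{eq:omega} for $n=2$ and its mirror give
\begin{equation}\label{eq:signs}
[3u-1][6u+1]\{3u+1\}>0,\qquad[4u+1][5u-1]\{2u-1\}>0.
\end{equation}
Multiply these by $d>0$ and by
\[m_{\Lambda^+}(1)=\frac{[3u-1][4u+1]\{2u-1\}\{3u+1\}[5u]}{[2][2u+2][u]\{2u\}}>0.\]
Discarding squares and $\{1\}\{u+1\}>0$ leaves $[5u]/[u]>0$. So $s<\pi/5$.

Now $[3u-1]$, $\{3u+1\}$, and $\{2u\}$ are positive, while $[1]$, $[2]$, $[u+1]$, $[u+2]$, and $[2u+2]$ are negative. So \eqref{eq:signs} gives $[6u+1]>0$, and then $d>0$ gives $[5u-1]>0$. Also $[6u+3]/[2u+1]=1+2\cos(4s-2y)$ is positive. Hence $m_{Y^+}(1)>0$ says that
\[\sin(4s-y)\sin6s>0.\]
If $s>\pi/6$, the two factors have opposite signs. So $s<\pi/6$ and $4s>y$.

The inequality $m_A(1)>0$ now says that $1+2\cos(2s+2y)>0$, so $s+y<\pi/3$. The mirror of $m_{Y^+}(2)$ is
\[\frac{\sin(s+5y)\sin(2s+2y)\sin(4s+y)\sin(5s+y)}{\sin(3s+3y)\sin(-3x)\sin(y-2x)\sin2y}.\]
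Every factor other than $\sin(s+5y)$ is positive, so $s+5y<\pi$.

It follows that $[mu+j]$ has the sign of $m\tau-j$ whenever $|m\tau-j|\le5+\tau$, and that $\{mu+j\}>0$ whenever $2|m\tau-j|\le5+\tau$. This gives $V<0<G$.
\end{proof}

\subsection{Seven signs}

\begin{proposition}\label{prop:curve}
The point $(v,w)$ lies on a Lie curve.
\end{proposition}

\begin{proof}
Suppose not. We use the rule for signs at the end of the last proof, and read the following table from top to bottom. In each row, the bounds on $\tau$ already found put every factor within the range of that rule. The quantity on the left is positive by Lemma~\ref{lem:positive}.
\[
\begin{array}{ccc}
\toprule
\text{quantity}&\text{has the sign of}&\text{conclusion}\\
\midrule
m_{Y^+}(2)&5-6\tau&\tau<5/6\\
m_{\Lambda^+}(2)&3\tau-1&\tau>1/3\\
m_A(3)&5\tau-2&\tau>2/5\\
m_{Y^+}(3)&3-4\tau&\tau<3/4\\
m_A(4)&5\tau-3&\tau>3/5\\
m_{\Lambda^+}(4)&2-3\tau&\tau<2/3\\
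m_A(5)&-1&\text{contradiction}\\
\bottomrule
\end{array}
\]
It remains to check the hypotheses of Lemma~\ref{lem:positive}. The first three rows use $n=2$.

The next two rows use $n=3$. By Lemma~\ref{lem:curves}, the factors $[4u+3]$, $[5u+2]$, $[5u+3]$, and $[6u+3]$ are non-zero. Since $\frac25<\tau<1$, the rule gives $[6u+7]<0$ and $\{3u+3\}>0$.

The last two rows use $n=4$. By Lemma~\ref{lem:curves}, $[6u+4]\neq0$. Since $\frac35<\tau<\frac34$, the rule shows that $[4u+4]$, $[5u+4]$, and $[6u+9]$ are negative and that $\{3u+4\}>0$.
\end{proof}

\begin{remark}
The six bounds in the table are the Lie curves of $E_8$, $A_2$, $G_2$, $E_7$, $F_4$, and $E_6$, in that order. The curve of $E_{7\frac12}$, where $\tau=4/5$, is removed by the fourth row. The whole argument takes place within $X^{\otimes6}$.
\end{remark}

\section{Special values}\label{sec:special}

\subsection{Points on the Lie curves}

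\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:curve} we may take $(v,w)$ from Table~\ref{tab:curves}, with $|t|=1$. Suppose that $t$ is not a root of unity. Then $[mu+j]\ne0$ whenever $m,j\ge0$ are not both zero. In particular \eqref{eq:distinct} holds.

Except on the first curve, $[3u-1]\neq0$ as well. So every $n$ is regular, and $\Lambda^+\neq0$ at every level by Theorem~\ref{thm:dims}. Proposition~\ref{prop:channels}(3) gives $[n+1]/(\{1\}[n])>0$ for all $n$. Changing the sign of $w$ so that $\{1\}>0$, we find that $\sin(ny)/\sin y>0$ for all $n\geq1$, where $w=e^{iy}$. This is impossible.

On the first curve $V=G=0$, so $\Lambda=Q=0$ and $\dim\cC(4)=3$. Since its twist has infinite order, $\cC$ is a quotient of the $SO(3)_w$ skein category \cite[\S6.4]{MST}. The Jones--Wenzl projections there have traces $\sin((2n+1)y)/\sin y$, and some of these are negative. This is again a contradiction.
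\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:248}]
The vertex generates a trivalent ribbon category. It is closed under adjoints, and so is unitary. Since $\theta^5=v^{60}\neq1$, Theorem~\ref{thm:main} applies. Thus $d$ is the quantum dimension of a representation in Table~\ref{tab:curves} at a root of unity. It is therefore a sum of at most $248$ roots of unity. It could equal $248$ only for $E_8$ with $t=\pm1$, where $\theta=1$.
\end{proof}

\subsection{The excluded values of $v$}\label{sec:excluded}

The hypothesis on the twist is needed in both of the cases it excludes. The standard representation of $S_n$ has $\theta=1$ and dimension $n-1$, and its tensor square has four summands when $n\ge4$.

For a primitive fifth root of unity, take $n\geq2$ copies of the unitary golden category, with generators $X_1,\dots,X_n$, and equivariantize their product by $S_n$. The object $X=\bigoplus_iX_i$ is simple, of dimension $n(1+\sqrt5)/2$. Its tensor square has five summands: $\mathbf 1$, the standard representation of $S_n$, $X$, and two objects supported on the $X_i\otimes X_j$ with $i\neq j$. We do not know a classification of the unitary categories with $v$ a primitive $5$th, $10$th, or $12$th root of unity.

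\end{document}
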